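# The Galois correspondence for C\*-discrete inclusions: a proof in the tracial case and a counterexample in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset B$ be an irreducible C\*-discrete inclusion with $A$ simple. Hernández Palomares and Nelson asked whether every intermediate C\*-algebra is C\*-discrete, and whether it is the range of a conditional expectation. We prove that both answers are yes for every tracial inclusion, and we determine exactly which intermediate algebras admit expectations in general. Without traciality both answers are no, even for $A=\mathcal O_2$. A related construction gives a finitely generated group without Roe's invariant translation approximation property.

## 1. Introduction

### Setting

Let $A\subset B$ be a unital inclusion of C\*-algebras with a faithful conditional expectation $E$. Let $B^\diamond$ be the union of the $A$-subbimodules of $B$ that are finitely generated projective (fgp) Hilbert bimodules with right inner product $E(x^*y)$. The inclusion is *C\*-discrete* if $B^\diamond$ is norm dense, and *irreducible* if $A'\cap B=\mathbb C$.

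For irreducible C\*-discrete inclusions we use the following structure from [HN1], summarized in [HN2, §§2.2, 3]. Let $F_c$ run over the irreducible fgp $A$-bimodules. The space $\mathbb B(c)$ of bimodule maps $F_c\to B$ is finite dimensional, and $B^\diamond$ is a $*$-algebra with
$$B^\diamond=\bigoplus_c B_c,\qquad B_c=\operatorname{span}\{W(y):W\in\mathbb B(c),\ y\in F_c\}\cong F_c\otimes\mathbb B(c).$$
We have $B_c^*=B_{\bar c}$, and $E(B_c^*B_{c'})=0$ for $c\ne c'$. Each $\mathbb B(c)$ has two inner products, given by
$$E(V(y)^*W(y'))=\langle V,W\rangle_r\,\langle y|y'\rangle_A,\qquad E(W(y)V(y')^*)=\langle V,W\rangle_l\ {}_A\langle y,y'\rangle .\tag{1}$$
If the inclusion is *tracial* in the sense of [HN2], these are proportional for each $c$. This is all we use about traciality.

A finite right basis $(u_i)$ of $B_c$ gives the bounded Fourier projection $P_c(x)=\sum_i u_iE(u_i^*x)$ from $B$ onto $B_c$. These projections separate the points of $B$. The formula also shows that $\|x\|$ and $\|E(x^*x)\|^{1/2}$ are equivalent on every finite sum of the $B_c$.

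A *subalgebra object* $\mathbb D\subset\mathbb B$ is a family of subspaces $\mathbb D(c)\subset\mathbb B(c)$ such that $\bigoplus_c F_c\otimes\mathbb D(c)$ is a unital $*$-subalgebra. Its closure is denoted $A\rtimes_r\mathbb D$. These closures are exactly the C\*-discrete intermediate algebras [HN2, Corollary 3.4]. Call $\mathbb D$ *modular* if each $\mathbb D(c)$ has the same orthogonal complement for the two inner products.

### The problem and previous results

For irreducible discrete subfactors, every intermediate subfactor is generated by its algebraic part [ILP, To, JP]. The corresponding question for simple $A$ is posed in [HN2, Introduction and §3]; see also [Mu, Introduction]. Full Galois correspondences were known for:

- finite index inclusions (Izumi [I1]);
- outer actions of discrete groups (Cameron–Smith [CS]) and regular C\*-irreducible inclusions (Kwaśniewski–Meyer [KM]);
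- minimal compact group actions on separable C\*-algebras with simple fixed point algebra (Mukohara [Mu], Izumi [I2]).

For tracial inclusions, [HN2] shows that an intermediate algebra is discrete if and only if it has a compatible expectation, and leaves open whether either always holds. For separable simple $A$, Hernández Palomares and Mukohara [HM] proved that all intermediate algebras are simple.

### New results

**Theorem A.** *Let $A\subset B$ be an irreducible C\*-discrete inclusion with $A$ simple. For an intermediate C\*-algebra $D$, put $\mathbb D(c)=\{W\in\mathbb B(c):W(F_c)\subset D\}$.*

1. *We have $P_c(D)=F_c\otimes\mathbb D(c)\subset D$ for all $c$, and $\mathbb D$ is a subalgebra object.*
2. *There is a conditional expectation from $B$ onto $D$ if and only if $\mathbb D$ is modular. In that case the expectation preserves $E$, and $D=A\rtimes_r\mathbb D$.*
3. *If the inclusion is tracial, then $\mathbb D\mapsto A\rtimes_r\mathbb D$ is a lattice isomorphism from the subalgebra objects onto **all** intermediate C\*-algebras. Each of them is the range of an $E$-preserving conditional expectation.*

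No separability, amenability or approximation property is assumed. Part 3 covers reduced crossed products by outer actions of all discrete quantum groups of Kac type [HN2, Examples 3.6].

**Theorem B.** *There is a separable irreducible C\*-discrete inclusion $\mathcal O_2\subset B$ with an intermediate C\*-algebra that is not C\*-discrete. It also has a C\*-discrete intermediate algebra that is not the range of any conditional expectation.*

So the general subfactor theorem fails for simple C\*-algebras. The proof finds an element of $(Q\otimes C(X))\rtimes_r\Gamma$ whose Fourier coefficients lie in $Q$, but which is not in $Q\rtimes_r\Gamma$.

Whether this can happen with $Q=\mathbb C$ and $C(X)=\ell^\infty\Gamma$ is a question of Roe [Roe, §11.5.3]. A group has the *invariant translation approximation property* if $C^*_u(\Gamma)\cap L(\Gamma)=C^*_r(\Gamma)$, where $C^*_u(\Gamma)$ is the uniform Roe algebra. Zacharias [Za] proved this for groups with the Haagerup–Kraus approximation property. To my knowledge, no group was known to fail it.

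**Theorem C.** *There is a finitely generated group $\Gamma'$ such that $C^*_u(\Gamma')\cap L(\Gamma')$ is nonseparable. In particular, $\Gamma'$ fails the invariant translation approximation property.*

## 2. An averaging theorem

An *average* of a vector $\xi$ in an $A$-bimodule is a finite sum $\sum a_i^*\xi a_i$ with $\sum a_i^*a_i=1$. A vector $\eta$ is *central* if $a\eta=\eta a$ for all $a\in A$. Averaging maps are closed under composition and fix central vectors. They are contractive on C\*-correspondences, whose left actions we take to be unital.

**Theorem 2.1.** *Let $A$ be simple and unital, and let $\mathcal Y$ be any C\*-correspondence over $A$. The norm closure of the set of averages of any $\xi\in\mathcal Y$ contains a central vector.*

This removes the separability and finite index hypotheses from the freeness theorem of [HM]. The idea of reducing to the purely infinite case by tensoring comes from [I2].

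*Proof.* Put $\tilde A=A\otimes\mathcal O_2$ and $\tilde{\mathcal Y}=\mathcal Y\otimes\mathcal O_2$. The algebra $\tilde A$ is simple and purely infinite, has $K_0=0$, and is isomorphic to $M_2(\tilde A)$. Thus every nonzero hereditary subalgebra contains a nonzero projection, and every nonzero projection is the range projection of an isometry [Rø, Chapter 4].

For $\eta\in\tilde{\mathcal Y}$ put
$$\mu(\eta)=\inf\{\|v^*\eta v\|:v\in\tilde A,\ v^*v=1\},\qquad \delta(\eta)=(\|\eta\|^2-\mu(\eta)^2)^{1/2}.$$
Clearly $\mu(v^*\eta v)\ge\mu(\eta)$ for every isometry $v$. Also $\langle\eta,\eta\rangle\ge\mu(\eta)^21$. Otherwise functional calculus would give an isometry $w$ with $\|\eta w\|<\mu(\eta)$.

For an isometry $v$ and $e=vv^*$, these two facts give
$$\langle(1-e)\eta v,(1-e)\eta v\rangle=\langle\eta v,\eta v\rangle-\langle v^*\eta v,v^*\eta v\rangle\le\delta(\eta)^2 .$$
So $\|(1-e)\eta e\|\le\delta(\eta)$ for every projection $e$. Applying this also to $1-e$ yields $\|e\eta-\eta e\|\le2\delta(\eta)$.

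Identify $\tilde A$ with $M_2(\tilde A)$. For a unitary $u$, the element $u\otimes e_{12}$ is the product of a projection and the self-adjoint unitary $u\otimes e_{12}+u^*\otimes e_{21}$. Multiplying by $1\otimes(e_{12}+e_{21})$ on one or both sides gives the other $u\otimes e_{ij}$. Every contraction is a combination of sixteen such elements with coefficients of modulus at most one. Hence there is a universal constant $C$ with
$$\|a\eta-\eta a\|\le C\,\delta(\eta)\|a\|\qquad(a\in\tilde A).\tag{2}$$

Start with $\eta_0=\xi\otimes1$. Choose isometries $v_n$ such that $\eta_n=v_n^*\eta_{n-1}v_n$ satisfies $\|\eta_n\|^2\le\mu(\eta_{n-1})^2+4^{-n}$. Then $\delta(\eta_n)\le2^{-n}$ for $n\geq1$. By (2), $\|\eta_{n+1}-\eta_n\|\le C2^{-n}$, and the limit $\eta$ is central.

A state $\omega$ on $\mathcal O_2$ gives a contractive $A$-bimodule map $\mathrm{id}\otimes\omega:\tilde{\mathcal Y}\to\mathcal Y$. The image of $\eta$ is central. It is a limit of vectors $(\mathrm{id}\otimes\omega)(v^*(\xi\otimes1)v)$ with $v$ an isometry.

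Approximate $v$ by $\sum a_i\otimes b_i$ and diagonalize the positive matrix $(\omega(b_i^*b_j))$. This approximates the vector by $\sum c_i^*\xi c_i$, with $\sum c_i^*c_i$ close to $1$. Multiplying each $c_i$ on the right by $(\sum c_j^*c_j)^{-1/2}$ gives a nearby average of $\xi$. ∎

## 3. Proof of Theorem A

**Part 1.** Fix $c$ and a left basis $v_1,\dots,v_k$ of $F_c$. The formula $\phi(a)_{ij}={}_A\langle v_ia,v_j\rangle$ defines a $*$-homomorphism $\phi:A\to M_k(A)$. Put $q=\phi(1)$. Give the column space $\mathcal M=qB^k$ its operator norm and the bimodule structure $a\cdot T\cdot b=\phi(a)Tb$. Averaging maps are contractive on $\mathcal M$.

The map $W\mapsto(W(v_j))_j$ identifies left $A$-linear maps $F_c\to B$ with $\mathcal M$. It identifies $\mathbb B(c)$ with the central vectors.

*Claim: the closure of the set of averages of any $T\in\mathcal M$ contains a central vector.*

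For a finite set $I$, the bimodule $q(\bigoplus_{c'\in I}B_{c'})^k$ is a correspondence with inner product $E(T^*T')$. Its Hilbert module norm is equivalent to the operator norm. The union of these bimodules is dense in $\mathcal M$. By Theorem 2.1, every $T$ therefore has averages arbitrarily close to $\mathbb B(c)$.

Choose successive averages $T_n$ with $\operatorname{dist}(T_n,\mathbb B(c))<2^{-n}$. Since averaging fixes $\mathbb B(c)$, we have $\|T_{n+1}-T_n\|<2^{1-n}$. The limit proves the claim.

Now let $W\in\mathbb B(c)$ be orthogonal to $\mathbb D(c)$ for $\langle\cdot,\cdot\rangle_r$. The set
$$\{E(W^*T):T\in qD^k\}$$
is a two-sided ideal of $A$. If it is nonzero, then $E(W^*T)=1$ for some $T\in qD^k$. Averaging preserves both this equation and the space $qD^k$. The claim then gives $V\in\mathbb D(c)$ with $E(W^*V)=1$, contradicting (1). So the ideal is zero.

For $x\in D$ and $y\in F_c$, take $T=({}_A\langle v_j,y\rangle x)_j\in qD^k$. Then $W^*T=W(y)^*x$, so
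$$E(W(y)^*x)=0 .$$
Write $P_c(x)=\sum_iW_i(y_i)$, where $(W_i)$ is a $\langle\cdot,\cdot\rangle_r$-orthonormal basis of $\mathbb B(c)$ extending one of $\mathbb D(c)$. Since $E(W_i(y)^*x)=\langle y|y_i\rangle_A$, we get $y_i=0$ whenever $W_i\notin\mathbb D(c)$.

Thus $P_c(D)=F_c\otimes\mathbb D(c)$. Consequently $\bigoplus_cF_c\otimes\mathbb D(c)$ equals the $*$-algebra $D^\diamond:=D\cap B^\diamond$.

**Part 2.** Put
$$N_r=\{x\in B^\diamond:E(D^\diamond x)=0\},\qquad N_l=\{x\in B^\diamond:E(xD^\diamond)=0\}.$$
By (1), each is a complement of $D^\diamond$ in $B^\diamond$, and $\mathbb D$ is modular exactly when $N_r=N_l$. Moreover, $N_r$ is a left $D^\diamond$-module and $N_l$ is a right $D^\diamond$-module.

Suppose $N_r=N_l$. The projection $\mathcal E:B^\diamond\to D^\diamond$ along this space is $D^\diamond$-bimodular, preserves $E$, and commutes with every $P_c$. We use the compression argument of [HN2, Theorem 3.2]. For $d,d'\in D^\diamond$,
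$$E(d^*\mathcal E(b)d')=E(d^*bd').$$
So $\mathcal E(b)$ acts with norm at most $\|b\|$ on the Hilbert $A$-module completion of $D^\diamond$. This representation of $A\rtimes_r\mathbb D$ is faithful because $E$ is. Hence $\mathcal E$ extends to a contractive projection, that is, a conditional expectation, from $B$ onto $A\rtimes_r\mathbb D$.

For $x\in D$, part 1 gives $P_c(x-\mathcal Ex)=P_cx-\mathcal EP_cx=0$ for every $c$. Thus $x=\mathcal Ex$, and $D=A\rtimes_r\mathbb D$.

Conversely, let $\mathcal E:B\to D$ be any conditional expectation. Composition with $\mathcal E$ preserves $\mathbb B(c)$, so $\mathcal E(B_c)\subset B_c$. It follows that $E\mathcal E=E$ and $\mathcal E(B^\diamond)=D^\diamond$. By faithfulness of $E$, both $N_r$ and $N_l$ equal $B^\diamond\cap\ker\mathcal E$.

**Part 3.** In the tracial case every subalgebra object is modular, so part 2 gives surjectivity and the expectations. The identity $P_c(A\rtimes_r\mathbb D)=F_c\otimes\mathbb D(c)$ shows that the map is injective and reflects inclusions. ∎

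## 4. An element not detected by its Fourier coefficients

### The group $\Lambda$

Fix $d\ge256$ and a sequence of connected $d$-regular expanders $\Theta_n$ with girth $g_n\to\infty$ and diameter $O(g_n)$, as provided by [LPS]. Put $\lambda=1/100$. After passing to a subsequence with $200\le g_1<g_2<\cdots$, Osajda's theorem [Os, Theorem 2.7] gives a reduced labelling of the directed edges by a finite symmetric alphabet $S$ such that:

> **(SC)** The label of a reduced path of length at least $\lambda g_n$ in $\Theta_n$ occurs on no other path in $\bigsqcup_m\Theta_m$.

Let $\Lambda$ be generated by $S$, with the labels of closed paths as relations. Each $\Theta_n$ embeds isometrically in the Cayley graph of $\Lambda$, with convex image $Y_n$ [GS, Lemma 2.15]. Put $N_n=|Y_n|$. In this section we use only that the induced graphs on the $Y_n$ are expanders.

### The construction

Let $\mathbb W=\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$, with generators $s_j$ for $j\in\mathbb Z_3$. Let $\mathcal T$ be its Cayley tree, so that $\partial\mathcal T$ is the space of infinite reduced words. Put
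$$\Gamma=(\mathbb W\wr\Lambda)\times(\mathbb Z_3\wr\Lambda),\qquad X=(\partial\mathcal T)^\Lambda .$$
Write elements of $\Gamma$ as $z=(w,y;l,y')$, with finitely supported lamp configurations $w,l$ and positions $y,y'\in\Lambda$. The group acts on $X$ by $(z\xi)_i=w_i\xi_{y^{-1}i}$. In particular, $(z^{-1}\xi)_e=w_y^{-1}\xi_y$.

**Proposition 4.1.** *There are a separable unital commutative $\Gamma$-C\*-algebra $Q$ and an element $x\in(Q\otimes C(X))\rtimes_r\Gamma$ such that all Fourier coefficients of $x$ lie in $Q\otimes1$, but $x\notin Q\rtimes_r\Gamma$.*

The projection $p$ below is a ghost projection of the kind used in [HLS]. Suzuki [Su, Proposition 2.7] used ghosts to construct exotic intermediate algebras in a different setting.

*Proof.* Consider the six-point set
$$\Sigma=\{(w,l):l\in\mathbb Z_3,\ w\in\{e,s_l\}\}.$$
Let $Z_n\subset\Gamma$ consist of the $z$ such that $y,y'\in Y_n$, both lamp configurations are trivial outside $Y_n$, and $(w_i,l_i)\in\Sigma$ for all $i\in Y_n$. Thus
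$$\ell^2(Z_n)=\ell^2(Y_n\times Y_n)\otimes\ell^2(\Sigma)^{\otimes Y_n}.$$
Define $m_n:\Gamma\to\{0,\pm1\}$ to vanish off $Z_n$. On $Z_n$, let $m_n(z)=1$ if $w_y=e$, and $m_n(z)=-1$ otherwise.

Let $\Gamma$ act on $\ell^\infty(\mathbb N\times\{\pm1\}\times\Gamma)$ by $(\gamma\varphi)(n,\epsilon,z)=\varphi(n,\epsilon,z\gamma)$. Let $Q$ be generated by $1$, the ideal $c_0$, and the translates of
$$m(n,\epsilon,z)=\epsilon\, m_n(z).$$
Put $\mathcal D=Q\rtimes_r\Gamma\subset\mathcal B=(Q\otimes C(X))\rtimes_r\Gamma$, with canonical unitaries $u_\gamma$.

The following regular representations $\pi_{n,\epsilon,\xi}$ of $\mathcal B$ on $\ell^2\Gamma$ are jointly faithful. The unitary $u_\gamma$ acts by right translation, and $\varphi\otimes\psi$ acts by multiplication by $z\mapsto\varphi(n,\epsilon,z)\psi(z^{-1}\xi)$. The Fourier coefficients of an element are given by its matrix entries in these representations.

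We will show that, as $n\to\infty$, the algebra $\mathcal B$ can detect the sign $\epsilon$ on suitable vectors, while $\mathcal D$ cannot.

**Step 1: two elements of $\mathcal D$.** For a finite symmetric set $F\subset\Gamma$, the element
$$\Delta_F=\sum_{\gamma\in F}m^2\,\gamma(m^2)(1-u_\gamma)\in\mathcal D$$
acts as the Laplacian of the graph on $Z_n$ with edges $z\sim z\gamma$.

Let $F_1$ consist of the generators $S$ in the two copies of $\Lambda$. The corresponding graph is a disjoint union of copies of the Cartesian product $Y_n\times Y_n$, so $\Delta_{F_1}$ has a spectral gap. Hence
$$p=m^2\,1_{\{0\}}(\Delta_{F_1})\in\mathcal D .$$
It projects onto the functions on $Z_n$ that are independent of $(y,y')$. We identify its range with $\ell^2(\Sigma)^{\otimes Y_n}$.

Let $F_2$ consist of the lamp generators $s_0,s_1,s_2\in\mathbb W$ and $\pm1\in\mathbb Z_3$ at the site $e$. Put $H=p\Delta_{F_2}p$. On the range of $p$,
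$$\pi_{n,\epsilon,\xi}(H)=\frac1{N_n}\sum_{i\in Y_n}\delta_i .$$
The subscript indicates the tensor factor. Here $\delta$ is the Laplacian of the graph on $\Sigma$ formed by the triangle on the points $(e,l)$ and the three edges $(e,l)\sim(s_l,l)$. This graph is connected, so $\ker\delta$ consists of the constants.

**Step 2: an element of $\mathcal B$ that detects $\epsilon$.** Let $\chi_j\in C(X)$ indicate that $\xi_e$ begins with $s_j$. Put
$$b=m\Big(1-2\sum_{j}s_j(m^2)\otimes\chi_j\Big),\qquad M=pbp .$$
Fix $\xi$, and let $s_{j(i)}$ be the first letter of $\xi_i$. For $z\in Z_n$, we have $zs_j\in Z_n$ exactly when $j=l_y$. So the sum above, evaluated at $z$, indicates that $w_y^{-1}\xi_y$ begins with $s_{l_y}$.

If $w_y=e$, this means $l_y=j(y)$. If $w_y=s_{l_y}$, it means $l_y\ne j(y)$. In both cases $b$ has the value $\epsilon(1-2\cdot1_{l_y=j(y)})$.

Let $\beta^{j}$ be multiplication by $1-2\cdot 1_{l=j}$ on $\ell^2(\Sigma)$. On the range of $p$ we obtain
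$$\pi_{n,\epsilon,\xi}(M)=\frac{\epsilon}{N_n}\sum_{i\in Y_n}\beta_i^{j(i)} .$$
The compression of $\beta^j$ to $\ker\delta$ is $1/3$. Hence there is $C>0$ with $\beta^j+C\delta\ge1/4$ for all three $j$. For all $n,\epsilon,\xi$ it follows that
$$\pi_{n,\epsilon,\xi}(\epsilon M+CH-p/4)\ge0,\qquad \|\pi_{n,\epsilon,\xi}([M,H])\|\le2\|\delta\|/N_n .\tag{3}$$

**Step 3: the element $x$.** Choose a continuous $f:\mathbb R\to[0,1]$ with $f(0)=1$ and $f=0$ on $[1/(8C),\infty)$. Choose an odd continuous function $\theta$ equal to $1$ on $[1/8,\infty)$. Put $h=pf(H)\in\mathcal D$. We claim that
$$\sup_{\epsilon,\xi}\|\pi_{n,\epsilon,\xi}(\theta(M)h-\epsilon h)\|\longrightarrow0 .\tag{4}$$
Take any sequences $\epsilon_n,\xi_n$, and work with bounded sequences of operators modulo null sequences. By (3), the images of $\epsilon M$ and $H$ commute and satisfy $\epsilon M+CH\ge p/4$. So $\theta(\epsilon M)h=h$ in this quotient. As $\theta$ is odd, (4) follows.

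Let $1_{n,\epsilon}\in c_0$ be the indicator of $\{(n,\epsilon)\}\times Z_n$. By (4), the series in
$$x=\theta(M)h+\sum_{n,\epsilon}1_{n,\epsilon}\big(\epsilon h-\theta(M)h\big)$$
converges in $\mathcal B$, and $\pi_{n,\epsilon,\xi}(x)=\epsilon\,\pi_{n,\epsilon,\xi}(h)$.

This matrix is independent of $\xi$ and is supported on the finite set $Z_n\times Z_n$. Since $h=php$, its entries have modulus at most $N_n^{-2}$. Thus every Fourier coefficient of $x$ lies in $c_0\otimes1$.

**Step 4: $x\notin\mathcal D$.** Fix $\xi$. Let $\omega_{n,\epsilon}$ be the vector state of the normalized indicator of $Z_n$ in $\pi_{n,\epsilon,\xi}$. Then $\omega_{n,\epsilon}(x)=\epsilon$. It suffices to prove
$$\omega_{n,+}(t)-\omega_{n,-}(t)\to0\qquad(t\in\mathcal D).$$
By density we may take $t=\varphi u_\gamma$, where $\varphi$ is finitely supported or is a product of translates of $m$. The first case is clear. In the second, since $1_{Z_n}=m_n^2$,
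$$\omega_{n,\epsilon}(t)=\frac{\epsilon^k}{|Z_n|}\sum_{z\in Z_n}\prod_{r=1}^k m_n(z\gamma_r)$$
for fixed $\gamma_1,\dots,\gamma_k\in\Gamma$. We must show that this tends to zero for odd $k$.

Choose a finite set $L\subset\Lambda$ containing the positions and lamp supports of all the $\gamma_r$. Call $z\in Z_n$ *good* if $yL\cap y'L=\emptyset$. The proportion of points that are not good is at most $|L|^2/N_n$. Define an involution $\iota$ of the good points by replacing $w_i$ with $s_{l_i}w_i$ for all $i\in yL\cap Y_n$.

Right multiplication by $\gamma_r$ does not change $l_i$ at these sites. Left multiplication by $s_{l_i}$ preserves the subgroup $\{e,s_{l_i}\}$ and its complement. Therefore $\iota(z)\gamma_r\in Z_n$ if and only if $z\gamma_r\in Z_n$. When this holds, the first position of $z\gamma_r$ lies in $yL\cap Y_n$, so its lamp has been switched. In all cases,
$$m_n(\iota(z)\gamma_r)=-m_n(z\gamma_r).$$
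For odd $k$ the good terms therefore cancel. ∎

## 5. Proof of Theorem B

We turn Proposition 4.1 into an irreducible inclusion by enlarging $\Gamma$ so that a compact subgroup acts transitively on $X$.

Let $K_0$ be the stabilizer of the vertex $e$ in $\operatorname{Aut}(\mathcal T)$. Taking the restricted product with respect to $K_0$, put
$$G=\Big(\big({\textstyle\prod'_\Lambda}\operatorname{Aut}(\mathcal T)\big)\rtimes\Lambda\Big)\times(\mathbb Z_3\wr\Lambda),\qquad K=K_0^\Lambda .$$
Then $G$ is locally compact and second countable, and $K$ is an open profinite subgroup. The action of $\Gamma$ on $X$ extends to $G$, and $K$ acts transitively. Let $\nu$ be the $K$-invariant probability measure on $X$. The discrete subgroup $\Gamma$ acts simply transitively on $V=G/K$. Write $o=K\in V$.

For a unital $G$-C\*-algebra $P$, consider matrices $t:V\times V\to P$ that satisfy
$$t(gu,gv)=g(t(u,v))$$
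and are supported on finitely many $G$-orbits. Each has boundedly many nonzero entries per row and column. Let $\mathcal K_G(P)$ be their norm closure in $\mathcal L(\ell^2(V)\otimes P)$.

The diagonal matrices form a copy of $P^K$, and $t\mapsto t(o,o)$ is a faithful conditional expectation onto it. The same definition with $\Gamma$ in place of $G$ gives $\mathcal K_\Gamma(Q)=Q\rtimes_r\Gamma$.

**The coefficient algebra.** Let
$$P_0=\{f\in C(G,Q):f(\gamma g)=\gamma(f(g))\text{ for }\gamma\in\Gamma\}\cong C(K,Q),$$
with $G$ acting by right translation. Choose a faithful unital covariant representation of $P_0$ on a separable Hilbert space $\mathcal H$, whose image contains no nonzero compact operator.

By Kumjian's theorem [Ku], the Toeplitz–Pimsner algebra $P_1$ of the correspondence $\mathcal H\otimes P_0$ is unital, separable, simple and nuclear. The diagonal action on $\mathcal H\otimes P_0$ induces a $G$-action on $P_1$ for which the vacuum expectation $P_1\to P_0$ is equivariant.

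Regard $\mathcal O_\infty$ as generated by creation operators $s(\zeta)$, for $\zeta\in L^2(G)$, with the action induced by left translation. Put
$$P=P_1\otimes\mathcal O_\infty^{\otimes\mathbb N}\otimes\mathcal O_2,$$
with the trivial action on $\mathcal O_2$. The middle factor is a model for isometric shift absorption [GaS]. The algebra $P$ is simple, separable and nuclear. Since the vacuum state of $\mathcal O_\infty$ is invariant, there is an equivariant expectation $P\to P_0$.

Let $L\subset K'$ be compact open subgroups of $G$. Let $\sigma_n\in P^L$ be $s(1_L/\|1_L\|_2)$ in the $n$-th copy of $\mathcal O_\infty$. This sequence is asymptotically central, and $\sigma_n^*g(\sigma_n)=1_L(g)$. So every $y\in P^L$ satisfies
$$y=\sigma_n^*t_n,\qquad t_n=\sum_{k\in K'/L}k(\sigma_ny)\in P^{K'},\tag{5}$$
with $(t_n)$ bounded. In particular, $P^L$ is singly generated over $P^{K'}$ on either side.

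Define
$$A=P^K\ \subset\ D_0=\mathcal K_G(P)\ \subset\ B=\mathcal K_G(P\otimes C(X)),\qquad E(t)=(\mathrm{id}\otimes\nu)(t(o,o)).$$
The algebra $B$ is separable, and $E$ is a faithful conditional expectation onto $A$.

**Step 1: $A\cong\mathcal O_2$.** The algebras $P^L$, for $L\subset K$ open, have dense union in $P$. Given $0\ne a\in A$, simplicity of $P$ therefore gives $L$ and $y_j,y_j'\in P^L$ with $\|\sum_j y_j^*ay_j'-1\|<1$. Applying (5) with $K'=K$, we get for large $n$
$$\Big\|\sum_j t_{j,n}^*\,a\,\sigma_n\sigma_n^*\,t_{j,n}'-1\Big\|<1,\qquad t_{j,n},t'_{j,n}\in A .$$
Averaging over $K$ gives an invertible element of the ideal of $A$ generated by $a$. So $A$ is simple.

It is also unital, separable and nuclear, and it has $\mathcal O_2$ as a tensor factor. By Kirchberg's absorption theorem [Rø, Chapter 7], $A\cong\mathcal O_2$.

**Step 2: irreducibility.** By (5) and asymptotic centrality, an element of $A'\cap P$ commutes with every $P^L$. Thus $A'\cap P=\mathbb C$.

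Let $t\in A'\cap B$. Then $a\,t(o,go)=t(o,go)\,g(a)$ for $a\in A$. Taking $a=\sigma_n$ with $L=K$, we obtain for $g\notin K$
$$t(o,go)=\sigma_n^*\,t(o,go)\,g(\sigma_n)\longrightarrow0 .$$
So $t$ is diagonal, and $t(o,o)\in C(X,A'\cap P)^K=C(X)^K=\mathbb C$.

**Step 3: discreteness.** Put $K_g=K\cap gKg^{-1}$. The map $t\mapsto y=t(o,go)$ identifies the matrices supported on the orbit of $(o,go)$ with $(P\otimes C(X))^{K_g}$. The norms $\|t\|$ and $\|y\|$ are equivalent, and the bimodule structure becomes $a\cdot y\cdot a'=ay\,g(a')$.

For an open normal subgroup $L\subset K_g$, consider the closed subbimodule
$$\mathcal Y_{g,L}=(P\otimes C(X)^L)^{K_g}.$$
These subbimodules span a dense subspace of $B$, and $\mathcal Y_{g,L}^*=\mathcal Y_{g^{-1},g^{-1}Lg}$.

The algebra $C(X)^L$ is finite dimensional. Averaging over $K_g$ makes $\mathcal Y_{g,L}$ a bimodule direct summand of $P^L\otimes C(X)^L$. By (5), with $K'=K$ and $K'=gKg^{-1}$, it is finitely generated on both sides.

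If $\kappa>0$ is the least measure of an $L$-orbit in $X$, then for $t\in\mathcal Y_{g,L}$
$$\|E(tt^*)\|\ge\|(\mathrm{id}\otimes\nu)(yy^*)\|\ge\kappa\|y\|^2 .$$
Taking adjoints gives a similar bound for $E(t^*t)$. So $\mathcal Y_{g,L}$ is complete for both inner products, with equivalent norms. An algebraically finitely generated Hilbert module over a unital C\*-algebra is projective [HN2, Remark 2.4]. Hence $\mathcal Y_{g,L}\subset B^\diamond$, and $A\subset B$ is C\*-discrete.

**Step 4: the intermediate algebra.** Let
$$D=\{t\in B:\text{ all entries of }t\text{ lie in }P\otimes1\}.$$
This is a C\*-algebra containing $D_0$, because it is the set on which the evaluation homomorphisms at all points of $X$ agree.

For a $G$-orbit $O\subset V\times V$, restriction to $O$ is a bimodule map $\Pi_O:B\to B$. If $W\in\mathbb B(c)$, the nonzero maps $\Pi_O\circ W$ are linearly independent elements of the finite dimensional space $\mathbb B(c)$. So each element of $B^\diamond$ is supported on finitely many orbits. Consequently
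$$D\cap B^\diamond\subset D_0 .\tag{6}$$

For $t\in\mathcal K_\Gamma(Q\otimes C(X))$, define
$$\tilde t(u,v)(g,\xi)=t(gu,gv)(g\xi)\in Q .$$
This is a $G$-equivariant matrix over $P_0\otimes C(X)$ with the same norm as $t$. If $t$ is supported on finitely many $\Gamma$-orbits, then $\tilde t$ is supported on finitely many $G$-orbits. Thus $\tilde t\in B$ for all $t$. For the element $x$ of Proposition 4.1, we have $\tilde x\in D$.

Compose the expectation $P\to P_0$ with evaluation at $e\in G$. The result is a $\Gamma$-equivariant unital completely positive map $P\to Q$. Applied entrywise, it sends $D_0$ into $Q\rtimes_r\Gamma$, because each $G$-orbit in $V\times V$ is a finite union of $\Gamma$-orbits. It sends $\tilde x$ to $x$. Hence $\tilde x\notin D_0$.

By (6), $D$ is not C\*-discrete. By Theorem A(2), its subalgebra object $\mathbb D$ is not modular. The same theorem shows that there is no conditional expectation from $B$ onto $D$ or onto $A\rtimes_r\mathbb D$. ∎

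## 6. Proof of Theorem C

We return to $\Lambda$ and put $\ell_n=\lceil\lambda g_n\rceil$. Call the subgraphs $R=\gamma Y_n$ of the Cayley graph *relators of type $n$*. By (SC), distinct pairs $(n,\gamma)$ give distinct relators, and
$$\text{a reduced path of length }\ell_n\text{ in a relator of type }n\text{ lies in no other relator.}\tag{7}$$

**Lemma 6.1.** *There are pairwise disjoint vertex sets $R^\circ\subset R$ such that $|R\setminus R^\circ|\le d^{2\ell_n}$ for every relator $R$ of type $n$.*

*Proof.* Fix a geodesic from $e$ to each vertex $v$. Put $v$ in $R^\circ$ if this geodesic ends with $\ell_n$ edges of $R$. These sets are disjoint by (7).

Call $w\in R$ an *entry point* if some geodesic from $e$ to $w$ meets $R$ only at $w$. By convexity, each vertex of $R\setminus R^\circ$ is at distance less than $\ell_n$ from an entry point. It suffices to show that any two entry points $w\ne w'$ are at distance less than $\ell_n$. Then $R\setminus R^\circ$ lies in a ball of radius $2\ell_n-2$ in $R$.

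Let $c,c'$ be the corresponding geodesics, started at their last common vertex. Let $q\subset R$ be a geodesic from $w$ to $w'$. The paths $cq$ and $c'$ are the two sides of a simple closed path.

By [GS, Lemma 2.4], this path bounds a reduced disk diagram. The boundary of each face $\Pi$ maps to a simple cycle in a relator $R_\Pi$, and each of its interior arcs has length less than $\lambda|\partial\Pi|$. A geodesic subpath of $\partial\Pi$ has length at most $|\partial\Pi|/2$.

If $R_\Pi=R$, then $\Pi$ has no edge on $c$ or $c'$. If $R_\Pi\ne R$, then (7) shows that any subpath of $q$ in $\partial\Pi$ is shorter than both $\lambda|\partial\Pi|$ and $\ell_n$. In either case, an exterior arc contained in one side has length at most $(\frac12+\lambda)|\partial\Pi|$. So a face whose only exterior arc lies in one side has at least four interior arcs. Interior faces have at least seven.

These are the hypotheses of Strebel's bigon theorem [GS, Definition 2.11 and Theorem 2.12]. It says that the diagram is a single face or a ladder. Thus each face has at most two interior arcs and meets each side in one path of positive length.

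Let $\Pi$ have an edge on $q$. It also has an edge on $c'$, so $R_\Pi\ne R$. If it had no edge on $c$, we would get $|\partial\Pi|<(\frac12+3\lambda)|\partial\Pi|$, which is impossible. So $\Pi$ contains the first edge of $q$. Only one face contains that edge. Hence $q\subset\partial\Pi$, and $|q|<\ell_n$. ∎

**The group.** Let $\mathcal S$ be the set of subsets of $S$ with at most $d$ elements, and let $\Omega=\mathcal S^\Lambda$ with the uniform product measure. A configuration $\omega\in\Omega$ selects at most $d$ edges at each vertex. Call an edge *open* if both endpoints select it. Put
$$\Gamma'=\mathbb Z_{|\mathcal S|}\wr\Lambda .$$

Identify $\mathcal S$ with the dual of $\mathbb Z_{|\mathcal S|}$, and use the right regular representation. Fourier transform gives $\ell^2\Gamma'=L^2(\Omega;\ell^2\Lambda)$. The algebra $C^*_r(\Gamma')$ is generated by the right translations $\rho_\gamma$ on $\ell^2\Lambda$ and the multiplication operators
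$$(\omega,v)\mapsto\varphi(v^{-1}\omega),\qquad\varphi\in C(\Omega).$$
The algebra $C^*_u(\Gamma')$ contains these operators and $1\otimes\ell^\infty\Lambda$.

Let $a_R(\omega)$ be $1/d$ times the adjacency operator of the open subgraph of $R$. Let $a_R^\circ(\omega)$ be its compression to $R^\circ$. Put $f(t)=\max(0,2t-1)$ and
$$x_n=\sum_{R\text{ of type }n}f(a_R),\qquad y_n=\sum_{R\text{ of type }n}f(a_R^\circ).$$
The field $x_n$ is equivariant, has finite propagation, and has continuous entries. So $x_n\in C^*_r(\Gamma')$.

**Lemma 6.2.** *For every $\omega$, we have $\|x_n(\omega)-y_n(\omega)\|\le8\,d^{\,3\ell_n-g_n/16}$.*

*Proof.* Fix $\omega$ and a relator $R$ of type $n$. Write $a=a_R$, $a^\circ=a_R^\circ$ and $\chi=1_{[1/2,1]}$. As in [Wi], we compare with the spectral radius of a tree.

Choose an integer $k$ with $g_n/4\le k<g_n/2$. Closed walks of length $2k$ in $R$ lift to closed walks in the $d$-regular tree. So there are at most $(2\sqrt d)^{2k}$ of them at each vertex. Since $d\ge256$,
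$$\|\chi(a)\delta_v\|\le2^k\|a^k\delta_v\|\le(4/\sqrt d)^k\le d^{-g_n/16}.$$
The same holds for $a^\circ$.

For $s,t\in[-1,1]$ we have $|f(s)-f(t)|\le2|s-t|(\chi(s)+\chi(t))$. Comparing matrix entries between eigenbases of $a$ and $a^\circ$ gives the Hilbert–Schmidt estimate
$$\|f(a)-f(a^\circ)\|_2\le2\|\chi(a)(a-a^\circ)\|_2+2\|(a-a^\circ)\chi(a^\circ)\|_2 .$$
The operator $d(a-a^\circ)$ is a sum of at most $2d\,|R\setminus R^\circ|$ matrix units. By Lemma 6.1,
$$\|f(a)-f(a^\circ)\|\le8\,d^{\,2\ell_n-g_n/16}.\tag{8}$$

Let $V_R$ be the set of initial vertices of open reduced paths of length $\ell_n$ in $R$. If $v\in R\setminus V_R$, its open component in $R$ is a tree. On that component, $a$ and $a^\circ$ have norm at most $2/\sqrt d<1/2$. So $f(a)-f(a^\circ)$ is supported on $V_R\times V_R$.

At most $d^{\ell_n}$ open reduced paths of length $\ell_n$ start at any vertex. By (7), each vertex therefore lies in at most $d^{\ell_n}$ of the sets $V_R$ of type $n$. The lemma follows from (8) and the Cauchy–Schwarz inequality. ∎

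*Proof of Theorem C.* Since the sets $R^\circ$ are disjoint, we can form $T=\bigoplus_Ra_R^\circ$, over relators of all types. Explicitly,
$$T=\frac1d\sum_{s\in S}1_{V_s}\,\varphi_s\,\rho_s .$$
Here $\varphi_s\in C^*_r(\Gamma')$ indicates that the edge from $v$ labelled $s$ is open. The set $V_s\subset\Lambda$ consists of the $v$ for which this edge lies in some $R$ and has both endpoints in $R^\circ$. Thus $T\in C^*_u(\Gamma')$.

For $J\subset\mathbb N$, let $U_J$ be the union of the sets $R^\circ$ whose type lies in $J$. The bounds in Lemma 6.2 are summable, because $3\lambda<1/16$. Hence
$$x_J:=\sum_{n\in J}x_n=1_{U_J}f(T)+\sum_{n\in J}(x_n-y_n),$$
where the first sum converges strongly and the last converges in norm, uniformly in $\omega$. The first expression lies in $L(\Gamma')$, and the second lies in $C^*_u(\Gamma')$.

The second expression also shows that $\omega\mapsto x_J(\omega)$ is strongly continuous. Since the measure has full support,
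$$\|x_J-x_{J'}\|=\sup_\omega\|x_J(\omega)-x_{J'}(\omega)\|.$$

Let $\omega_n$ be a configuration whose open edges are exactly those of $Y_n$. For $R\ne Y_n$, the open subgraph of $R$ is a forest by (7), so $f(a_R(\omega_n))=0$. On the other hand, $f(a_{Y_n}(\omega_n))$ fixes the indicator of $Y_n$. Therefore $\|x_J-x_{J'}\|\ge1$ whenever $J\ne J'$.

So $C^*_u(\Gamma')\cap L(\Gamma')$ is nonseparable, whereas $C^*_r(\Gamma')$ is separable. ∎

Both counterexamples use non-exact groups. We do not know whether Theorem B can hold with $B$ exact, or Theorem C with $\Gamma'$ exact.

## References

- **[CS]** J. Cameron, R. Smith, *A Galois correspondence for reduced crossed products of simple C\*-algebras by discrete groups*, Canad. J. Math. 71 (2019).
- **[GaS]** J. Gabe, G. Szabó, *The dynamical Kirchberg–Phillips theorem*, Acta Math. 232 (2024).
- **[GS]** D. Gruber, A. Sisto, *Infinitely presented graphical small cancellation groups are acylindrically hyperbolic*, Ann. Inst. Fourier 68 (2018); numbering as in arXiv:1408.4488.
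- **[HLS]** N. Higson, V. Lafforgue, G. Skandalis, *Counterexamples to the Baum–Connes conjecture*, Geom. Funct. Anal. 12 (2002).
- **[HM]** R. Hernández Palomares, M. Mukohara, *Properly outer actions of tensor categories on C\*-algebras*, arXiv:2511.09991.
- **[HN1]** R. Hernández Palomares, B. Nelson, *Discrete inclusions of C\*-algebras*, arXiv:2305.05072.
- **[HN2]** R. Hernández Palomares, B. Nelson, *Remarks on C\*-discrete inclusions*, arXiv:2409.18161.
- **[I1]** M. Izumi, *Inclusions of simple C\*-algebras*, J. Reine Angew. Math. 547 (2002).
- **[I2]** M. Izumi, *Minimal compact group actions on C\*-algebras with simple fixed point algebras*, arXiv:2405.03231.
- **[ILP]** M. Izumi, R. Longo, S. Popa, *A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras*, J. Funct. Anal. 155 (1998).
- **[JP]** C. Jones, D. Penneys, *Realizations of algebra objects and discrete subfactors*, Adv. Math. 350 (2019).
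- **[KM]** B. Kwaśniewski, R. Meyer, *C\*-irreducible regular inclusions, Galois correspondence and aperiodicity*, arXiv:2609.27518.
- **[Ku]** A. Kumjian, *On certain Cuntz–Pimsner algebras*, Pacific J. Math. 217 (2004).
- **[LPS]** A. Lubotzky, R. Phillips, P. Sarnak, *Ramanujan graphs*, Combinatorica 8 (1988).
- **[Mu]** M. Mukohara, *Inclusions of simple C\*-algebras arising from compact group actions*, arXiv:2401.13989.
- **[Os]** D. Osajda, *Small cancellation labellings of some infinite graphs and applications*, Acta Math. 225 (2020); arXiv:1406.5015.
- **[Roe]** J. Roe, *Lectures on Coarse Geometry*, University Lecture Series 31, AMS, 2003.
- **[Rø]** M. Rørdam, *Classification of nuclear, simple C\*-algebras*, Encyclopaedia Math. Sci. 126, Springer, 2002.
- **[Su]** Y. Suzuki, *Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems*, arXiv:1805.02077.
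- **[To]** R. Tomatsu, *A Galois correspondence for compact quantum group actions*, J. Reine Angew. Math. 633 (2009).
- **[Wi]** R. Willett, *Property A and graphs with large girth*, J. Topol. Anal. 3 (2011).
- **[Za]** J. Zacharias, *On the invariant translation approximation property for discrete groups*, Proc. Amer. Math. Soc. 134 (2006).
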